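\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{On the smoothness of a slowly varying parameter\\ needed for adiabatic invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a non-degenerate integrable Hamiltonian system with a slowly varying parameter
$\lambda(\eps t)$. The classical proofs of the adiabatic theorem differentiate $\lambda$. We determine
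how much smoothness the theorem actually requires. If $\lambda$ is H\"older continuous with exponent
$\alpha\in(3/4,1]$, then the change of the actions over time $1/\eps$, averaged over initial data, is
$O(\eps^{4\alpha/3-1})$. This holds for any number of degrees of freedom. The order of the estimate is
exact, and at $\alpha=3/4$ adiabatic invariance can fail for a fixed fraction of initial data. The
result follows from a more general one: under a perturbation of size $\mu$ with arbitrary dependence
on time, most trajectories keep their actions for times $o(\mu^{-4/3})$, and the exponent $4/3$ is
optimal.
\end{abstract}

\section{Introduction}

Let a Hamiltonian system depend on a slowly varying parameter:
\begin{equation}\label{Ham}
H=H(p,q,\lambda(\tau)),\qquad \tau=\eps t,\qquad 0<\eps\ll1 .
\end{equation}
Suppose that for frozen $\lambda$ it has action-angle variables $I$, $\ph$, Hamiltonian
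$H_0(I,\lambda)$ and frequencies $\omega=\partial H_0/\partial I$. If $\lambda(\tau)$ is
differentiable, then
\begin{equation}\label{motion}
\dot I=-\eps\lambda'(\tau)\cdot\frac{\partial W}{\partial\ph},\qquad
\dot\ph=\omega+\eps\lambda'(\tau)\cdot\frac{\partial W}{\partial I}
\end{equation}
with a smooth function $W(I,\ph,\lambda)$.

The adiabatic theorem is obtained by averaging in (\ref{motion}). For one degree of freedom,
$\omega\ne0$ and $\lambda\in C^2$, the action changes by $O(\eps)$ over time $1/\eps$ \cite{AKN}.
Approximation of $\lambda'$ in $L^1$ gives a change $o(1)$ for absolutely continuous $\lambda$. For
several degrees of freedom, resonances force one to exclude some initial data. The actions are then
conserved in measure (Anosov \cite{An}, Kasuga \cite{Ka}), with mean error $O(\sqrt\eps)$ for smooth
non-degenerate systems (Neishtadt \cite{Ne}). All these arguments use $\lambda'$. For random
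perturbations there is a stochastic theory \cite{CE}, in which the cancellations come from the
statistics of the noise.

The statement of the adiabatic theorem makes sense for any continuous $\lambda$, so one can ask for
which $\lambda$ it is true. For a linear oscillator no H\"older exponent below 1 is sufficient, because a
small resonant component of $\lambda$ excites all trajectories at once (cf.\ \cite{CDS} and Section
\ref{Sex}). A nonlinear system can be kept in resonance along any one prescribed trajectory, so the
natural question concerns the majority of trajectories. To our knowledge, it was not known whether any
exponent $\alpha<1$ is sufficient in this sense, and we know of no conjectured critical value.

In this paper we prove that the critical exponent is $3/4$. The following rough count explains the
value. On the time scale of one oscillation, a parameter of class $C^\alpha$ acts as a force of size
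$\mu=\eps^\alpha$. One signal cannot be in resonance with all frequencies simultaneously, so in time $L$
the action of a typical trajectory changes by at most $\mu\sqrt L$. This remains true until the
resulting change of frequency shifts the phase, that is, until $L\sim\mu^{-2/3}$. In plasma physics this
is Dupree's resonance broadening time \cite{Du}. If the changes on successive intervals of this length
all have the same sign, their sum is $\mu^{4/3}/\eps$. We show that nothing worse can happen, and that
this does happen for a suitable $\lambda$.

The upper estimate combines a stopping time argument with an orthogonality estimate of the kind used in
velocity averaging \cite{GLPS}. Champagnat and Jabin \cite{CJ} integrated the oscillations of a rough
force along trajectories in a related way, in order to prove uniqueness of the flow. (Their exponent
$3/4$ refers to smoothness in space.) For the lower estimate we use a train of pulses with sweeping
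frequency. Each pulse takes the trajectories through a resonance and gives the action a jump \cite{Ch}.
The jumps add up by the phase stability mechanism of particle accelerators \cite{Mc}, and the limiting
map is the standard map with a constant force, which also appears in \cite{FGR}. The number of pulses is
so large that the leading term of the jump is not enough. We obtain the required accuracy by cancelling
terms that are odd with respect to the moment of resonance, as Neishtadt and Su \cite{NS} did for
quasi-linear systems. Our system is not quasi-linear, and we derive the jump formula in full.

\section{Main theorems}

Let $\Lambda\subset\R^d$ and $D\subset\R^n$ be closed balls, and let $H(p,q,\lambda)$ be of class
$C^\infty$. We assume that for $\lambda\in\Lambda$ there are action-angle variables
$(I,\ph)\in D\times\T^n$, with $I_j=\frac1{2\pi}\oint p\,\dif q$ over the basic cycles. The map
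$(p,q)=\Psi_\lambda(I,\ph)$ is assumed to be $C^\infty$ in all its arguments, and
\begin{equation}\label{twist}
\det\frac{\partial^2H_0}{\partial I^2}\ne0\quad\text{on } D\times\Lambda .
\end{equation}

Fix a ball $D_0$ and a number $r>0$ such that the closed $r$-neighbourhood $D_1$ of $D_0$ lies in the
interior of $D$. We follow a trajectory with $I(0)\in D_0$ for $0\le t\le T$, and stop it if
$|I(t)-I(0)|$ reaches $r$. Let $\Delta\le r$ be the largest value of $|I(t)-I(0)|$ along it. The
\emph{mean deviation} is
$$
\EE=\int_{D_0\times\T^n}\Delta\;\dif I(0)\,\dif\ph(0).
$$
For system (\ref{Ham}) with a continuous function $\lambda:\R\to\Lambda$ we take $T=1/\eps$, compute
$I(t)$ at the current value $\lambda(\eps t)$, and write $\EE(\eps,\lambda)$. Adiabatic invariance in
measure means that $\EE(\eps,\lambda)\to0$ as $\eps\to0$. Denote
$$
m_p(\eps)=\sup_{0<\delta\le\eps}\|\lambda(\cdot+\delta)-\lambda\|_{L^p(0,1)},\qquad
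[\lambda]_\alpha=\sup_{\tau\ne\tau'}\frac{|\lambda(\tau)-\lambda(\tau')|}{|\tau-\tau'|^\alpha}.
$$
The letters $c$, $C$ stand for positive constants that may change from line to line.

\begin{thm}\label{thm1}
There is a constant $C$, independent of $\eps\in(0,1]$ and of the function $\lambda$, such that
\begin{equation}\label{upper}
\EE(\eps,\lambda)\le C\left(\frac{(m_2(\eps)+\eps)^{4/3}}{\eps}+m_\infty(\eps)\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Let $n=d=1$. Suppose that at some interior point $(I_*,\lambda_*)$ of $D_0\times\Lambda$ we have
$\omega\ne0$, and that $\partial H/\partial\lambda$ is not constant on the corresponding closed orbit.
\begin{itemize}
\item[(a)] Let $3/4\le\alpha\le1$. For every small $\eps$ there is a smooth $\lambda$ with
$[\lambda]_\alpha\le1$ and $\EE(\eps,\lambda)\ge c\,\eps^{4\alpha/3-1}$.
\item[(b)] There is a single function $\lambda$, with $[\lambda]_\alpha<\infty$ for all $\alpha<3/4$,
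such that $\limsup_{\eps\to0}\EE(\eps,\lambda)>0$.
\item[(c)] Let $H=p^2/2+U(q-\lambda)$ describe oscillations in a moving potential well, and let
$3/4\le\alpha<1$. There is a single function $\lambda$ with $[\lambda]_\alpha<\infty$ such that
$$
\limsup_{\eps\to0}\,\eps^{1-4\alpha/3}\,\EE(\eps,\lambda)>0 .
$$
\end{itemize}
\end{thm}

The condition on $\partial H/\partial\lambda$ only says that the action, as a function of
$(p,q,\lambda)$, really depends on $\lambda$. Theorem \ref{thm1} will be deduced from a statement in
which the perturbation is merely measurable in time.

\begin{thm}\label{thm3}
Consider a Hamiltonian $H_0(I,t)+H_1(I,\ph,t)$ on $D\times\T^n\times[0,T]$, measurable in $t$. Let
$\|H_0(\cdot,t)\|_{C^4}$ and $\|(\partial^2H_0/\partial I^2)^{-1}\|$ be bounded by a constant $K$, and let
$$
\|H_1(\cdot,\cdot,t)\|_{C^{n+5}}\le\mu(t),\qquad
\|H_0(\cdot,t)-H_0(\cdot,t')\|_{C^2}\le\int_{t'}^t\mu(s)\,\dif s\quad(t'<t).
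$$
If $\int_0^T\mu^2\,\dif t\le E$ and $TE\ge1$, then
\begin{equation}\label{general}
\EE\le C\,T^{1/3}E^{2/3},
\end{equation}
where $C$ depends only on $n$, $K$, $D$, $D_0$, $r$. In particular, for constant $\mu$ and $T\ge1/\mu$ we
have $\EE\le C\mu^{4/3}T$.

Conversely, let $n=1$ and let $H_0(I)$ be smooth, with $H_0''\ne0$. For every small $\mu$ and
$1/\mu\le T\le c\mu^{-4/3}$ there is a perturbation $H_1=u(t)\cos\ph$ with $|u|\le\mu$ for which
$\EE\ge c\mu^{4/3}T$.
\end{thm}

Compared with the classical theory, these theorems give:
\begin{itemize}
\item adiabatic invariance for deterministic parameters that may be nowhere differentiable,
\item the exact order of the worst mean error for H\"older and Lipschitz parameters,
\item the optimal time of stability in measure under arbitrary time-dependent perturbations.
\end{itemize}

If $[\lambda]_\alpha<\infty$, then $m_2\le m_\infty=O(\eps^\alpha)$. A function in the Sobolev space
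$H^{3/4}_{\rm loc}$ is continuous, and $m_2=o(\eps^{3/4})$ for it by Plancherel's theorem and dominated
convergence. Theorems \ref{thm1} and \ref{thm2}(c) therefore answer the question of the Introduction.

\begin{cor}
Adiabatic invariance in measure holds for all systems satisfying {\rm(\ref{twist})} and all
$\lambda\in C^\alpha$ if and only if $\alpha>3/4$. For $3/4<\alpha\le1$ we have
$\EE(\eps,\lambda)=O(\eps^{4\alpha/3-1})$. Adiabatic invariance in measure also holds for all
$\lambda\in H^{3/4}_{\rm loc}$.
\end{cor}

At $\alpha=3/4$ exactly, we construct a counterexample independent of $\eps$ only for moving wells. For
the other systems of Theorem \ref{thm2}, the counterexample at this exponent depends on $\eps$.

\section{Preliminary transformations}

In Subsection \ref{Ssmooth} we reduce Theorem \ref{thm1} to estimate (\ref{general}). In Subsection
\ref{Spulse} we introduce the pulses used for all the lower estimates.

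\subsection{System with a smoothed parameter}\label{Ssmooth}

Since $\Delta\le r$, we may assume that $m_\infty=m_\infty(\eps)$ is small. Put
$$
\ell(t)=\int_t^{t+1}\lambda(\eps s)\,\dif s\in\Lambda,\qquad
\dot\ell(t)=\lambda(\eps t+\eps)-\lambda(\eps t),
$$
and introduce new canonical variables by $(p,q)=\Psi_{\ell(t)}(\bar I,\bar\ph)$. The Hamiltonian becomes
$H_0(\bar I,\ell(t))+H_1$, where
$$
H_1=\dot\ell\cdot W(\bar I,\bar\ph,\ell)
+H\big(\Psi_\ell(\bar I,\bar\ph),\lambda(\eps t)\big)-H\big(\Psi_\ell(\bar I,\bar\ph),\ell\big).
$$
Here $W$ is the function from (\ref{motion}). It is single-valued because the form
$\Psi_\lambda^*(p\,\dif q)-I\,\dif\ph$ is exact. The hypotheses of Theorem \ref{thm3} hold with
$$
\mu(t)=C\big(|\dot\ell(t)|+|\lambda(\eps t)-\ell(t)|\big),\qquad T=\frac1\eps,\qquad
E=\frac C\eps\,(m_2(\eps)+\eps)^2 .
$$
For these values, $T^{1/3}E^{2/3}=C\eps^{-1}(m_2+\eps)^{4/3}$.

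The transition from $(I,\ph)$ to $(\bar I,\bar\ph)$ preserves volume, and $|I-\bar I|\le Cm_\infty$.
Define $\bar\Delta$ for the new variables with a slightly larger ball $D_0$ and a slightly larger $r$.
Then $\Delta\le\bar\Delta+Cm_\infty$, and (\ref{general}) implies (\ref{upper}).

\subsection{System driven by one pulse}\label{Spulse}

Let $n=1$, and let $\rho$ be a small parameter. Consider the Hamiltonian
\begin{equation}\label{driven}
H_0(I)+u(t)V(I,\ph)+R(I,\ph,t).
\end{equation}
The functions $H_0$, $V$ are smooth and fixed. The function $R$ is smooth in $(I,\ph)$, with derivatives
continuous in $t$, and its first derivatives in $(I,\ph)$ are $O(\rho^3)$. We assume that at an interior
point $I_*$ of $D_0$ we have $\omega\ne0$, $\omega'\ne0$ and $V_k\ne0$ for some $k\ge1$. A subscript $k$
denotes the coefficient of $e^{ik\ph}$.

Use $\nu=k\omega(I)$ as a coordinate instead of $I$, and put $\nu_*=k\omega(I_*)$. Then
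$$
\dot\nu=u\,f(\nu,\ph)+O(\rho^3),\qquad k\dot\ph=\nu+u\,g(\nu,\ph)+O(\rho^3),
$$
where $f=-k\omega'\,\partial V/\partial\ph$ and $g=k\,\partial V/\partial I$. Fix $\beta>0$ so small that
the interval $|\nu-\nu_*|\le\beta$ corresponds to interior points of $D_0$, and that $f_k(\nu)\ne0$ and
$|\nu|/k\ge3\beta$ on it. Put
$$
L=\frac{2\beta}\rho,\qquad A=\frac{i\,e^{i\pi/4}}{2\beta\sqrt{2\pi}},
$$
and fix a complex function $a\in C_0^\infty(-\beta,\beta)$ such that
\begin{equation}\label{envelope}
2a(s)f_k(\nu_*+s)=A\qquad\text{for } |s|\le\beta/2 .
\end{equation}
A \emph{pulse with phase $\theta$} is the function
$$
u(t)=2\rho^{3/2}\re\big(a(s)e^{-i\Phi}\big),\qquad s=\rho t,\qquad
\Phi=\theta+\nu_*t+\frac{\rho t^2}2,\qquad |t|\le\frac L2 .
$$
It satisfies $|u|+|\dot u|\le C\rho^{3/2}$, where $C$ does not depend on $R$. Subscripts $\pm$ will
denote values at $t=\pm L/2$. We assume that $|\nu_--\nu_*|\le\beta/4$. During the pulse $\nu$ changes
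by at most $C\rho^{3/2}L=O(\sqrt\rho)$, so it stays in the chosen interval. All estimates are uniform in
$\theta$ and in the initial data.

Write $uf=\rho^{3/2}F_1$ and $ug=\rho^{3/2}F_2$. The functions $F_{1,2}(\nu,s,\ph,\Phi)$ consist of the
harmonics $e^{\pm i(l\ph-\Phi)}$, $l\in\Z$. Let $\widetilde F_{1,2}$ be their parts with $l\ne k$. For
such $l$,
$$
\Big|\frac{l\nu}k-\nu_*-s\Big|\ge\frac{|\nu|}k-2\beta\ge\beta .
$$
Hence the operator $\LL=(\nu/k)\,\partial_\ph+(\nu_*+s)\,\partial_\Phi$ is invertible on smooth functions
composed of these harmonics. Put
$$
\mathcal S=\LL^{-1}-\rho\,\LL^{-1}\partial_s\LL^{-1},\qquad
Z_1=\mathcal S\widetilde F_1,\qquad Z_2=\mathcal S(\widetilde F_2+Z_1).
$$
We have $(\LL+\rho\partial_s)\mathcal S=1-\rho^2(\partial_s\LL^{-1})^2$. Therefore, along a trajectory,
$$
\dot Z_1=\widetilde F_1+O(\rho^{3/2}),\qquad \dot Z_2=\widetilde F_2+Z_1+O(\rho^{3/2}).
$$
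Replace $\nu$ by $\nu-\rho^{3/2}Z_1$, keeping the same letter, and put
$$
x=k\ph-\Phi-\rho^{3/2}Z_2,\qquad w=\nu-\nu_*-s .
$$
The functions $Z_{1,2}$ vanish at $t=\pm L/2$, so $\nu_\pm$ are unchanged. The equations take the form
\begin{equation}\label{res}
\dot\nu=\rho^{3/2}\re(b\,e^{ix})+O(\rho^3),\qquad
\dot x=w+\rho^{3/2}\re(\gamma\,e^{ix})+O(\rho^3),
\end{equation}
where $b(\nu,s)=2a(s)f_k(\nu)$ and $\gamma(\nu,s)=2a(s)g_k(\nu)$.

The detuning $w$ decreases, with $\dot w=-\rho(1+O(\sqrt\rho))$, and both $w_-$ and $-w_+$ lie in
$[\beta/2,2\beta]$. So there is exactly one moment of resonance $t_r$, at which $w=0$. By
(\ref{envelope}), $b=A$ at that moment. Finally, introduce
$$
h=x+\frac{w^2}{2\rho}.
$$
In the unperturbed motion $h$ is constant and equals the value of $x$ at the resonance. Direct
substitution gives
\begin{equation}\label{hpm}
h_\pm=k\ph_\pm-\theta+\frac{(\nu_\pm-\nu_*)^2}{2\rho}\mp\frac{L\nu_\pm}2 .
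\end{equation}

\section{Proofs of the theorems}

We first prove (\ref{general}), which completes the proof of Theorem \ref{thm1}. Then we prove Theorem
\ref{thm2} and the converse part of Theorem \ref{thm3}.

\subsection{Proof of the upper estimate}

Put $\delta=T^{1/3}E^{2/3}$. We may assume that $\delta$ is smaller than a suitable constant, since
otherwise (\ref{general}) follows from $\Delta\le r$. The condition $TE\ge1$ gives $T\ge\delta^{-3}$ and
$E\le\delta^3$. Divide $[0,T]$ into $\lceil T^{2/3}E^{1/3}\rceil$ equal \emph{initial} intervals. Their
length $L_0$ satisfies
\begin{equation}\label{L0}
1<\tfrac12(T/E)^{1/3}\le L_0\le(T/E)^{1/3},\qquad L_0E\le\delta,\qquad TE/L_0\le2\delta^2 .
\end{equation}
Bisect the intervals repeatedly until their length is at most 1. Below, $J$ runs over the intervals of
all generations, so $|J|>1/2$. Put $E_J=\int_J\mu^2\dif t$. The Cauchy--Schwarz inequality and summation
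over generations give
\begin{equation}\label{sums}
\int_J\mu\,\dif t\le\sqrt{|J|E_J}\le\sqrt\delta,\qquad
\sum_J|J|E_J\le2L_0E,\qquad\sum_J|J|^{1/2}E_J\le4L_0^{1/2}E .
\end{equation}

\subsubsection{Principal lemmas}

Expand
$$
-\frac{\partial H_1}{\partial\ph}=\sum_{k\in\Z^n\setminus0}f_k(I,t)e^{ik\cdot\ph},\qquad
\|f_k(\cdot,t)\|_{C^2}\le C|k|^{-n-2}\mu(t).
$$
For $t\in J=[t_0,t_1]$ define
$$
\Omega(I,t)=\int_{t_0}^t\omega(I,s)\,\dif s,\qquad
g_k(I,t)=\int_{t_0}^tf_k(I,s)e^{ik\cdot\Omega(I,s)}\dif s,\qquad
G(I,t)=\sum_k|k|\,|g_k(I,t)| .
$$
These integrals are taken along the unperturbed motion.

\begin{lem}\label{orth}
For every $t\in J$ we have $\|G(\cdot,t)\|_{L^2(D_1)}\le C\sqrt{E_J}$.
\end{lem}

\begin{proof}
Let $\chi\ge0$ be smooth, equal to 1 on $D_1$ and supported in the interior of $D$. Then
$$
\int\chi|g_k|^2\dif I=\int_{t_0}^t\!\int_{t_0}^t\left(\int\chi\,f_k(I,s)\cdot\overline{f_k(I,s')}\,
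e^{i|k|(s-s')\Theta(I)}\dif I\right)\dif s\,\dif s',
$$
where $\Theta$ is the average of $k\cdot\omega/|k|$ over the time interval between $s'$ and $s$. This
function is bounded in $C^3$. By (\ref{sums}), the average of the Hessian of $H_0$ over that interval
differs from its value at $t_0$ by $O(\sqrt\delta)$. Hence $|\nabla\Theta|\ge c$. The trivial estimate
and two integrations by parts in $I$ bound the inner integral by
$$
C|k|^{-2n-4}\,\frac{\mu(s)\mu(s')}{1+|s-s'|^2}.
$$
Using $2\mu(s)\mu(s')\le\mu(s)^2+\mu(s')^2$, we get $\|g_k\|_{L^2(D_1)}\le C|k|^{-n-2}\sqrt{E_J}$. It
remains to sum over $k$.
\end{proof}

For a trajectory that has not been stopped by the time $t_0$, put $G_J(t)=G(I(t_0),t)$. For the other
trajectories put $G_J=0$. Denote by $\|\cdot\|_p$ the $L^p$ norm with respect to initial data. The flow
preserves volume, so Lemma \ref{orth} gives
\begin{equation}\label{GJ}
\|G_J(t)\|_2\le C\sqrt{E_J},\qquad t\in J .
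\end{equation}
Denote
$$
Q_J=\int_JG_J^2\,\dif t,\qquad S_J=\int_J\mu\,G_J\,\dif t .
$$
Since $G_J(t_0)=0$ and $|\dot G_J|\le C\mu$, we have
\begin{equation}\label{supG}
\max_JG_J\le C\sqrt\delta,\qquad\max_JG_J^2\le CS_J .
\end{equation}

Call $J$ \emph{bad} for a trajectory if $\int_JG_J\,\dif t>1$, and \emph{good} otherwise. By
(\ref{supG}), intervals of length at most 1 are always good. By (\ref{GJ}) and Chebyshev's inequality,
\begin{equation}\label{bad}
\operatorname{mes}\{\text{initial data for which } J \text{ is bad}\}\le C|J|^2E_J .
\end{equation}

\begin{lem}\label{path}
If $J$ is good, then for all $t\in J$ up to the moment of stopping,
$$
|I(t)-I(t_0)|\le G_J(t)+C(Q_J+S_J).
$$
\end{lem}

\begin{proof}
Put $I_0=I(t_0)$, $X(t)=|I(t)-I_0|$ and $\psi(t)=\ph(t)-\Omega(I_0,t)$. Then $|\dot\psi|\le C(X+\mu)$, and
$$
I(t)-I_0=\sum_k\int_{t_0}^te^{ik\cdot\psi(s)}\,\frac{\partial g_k}{\partial s}(I_0,s)\,\dif s
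+O\Big(\int_{t_0}^t\mu X\,\dif s\Big).
$$
Integration by parts yields
$$
X(t)\le G_J(t)+C\int_{t_0}^t\big((G_J+\mu)X+\mu G_J\big)\,\dif s .
$$
Thus $X_1=\max(X-G_J,0)$ satisfies
$$
X_1(t)\le C(Q_J+S_J)+C\int_{t_0}^t(G_J+\mu)X_1\,\dif s .
$$
Since $\int_J(G_J+\mu)\,\dif t\le2$, Gronwall's inequality gives the result.
\end{proof}

\subsubsection{Principal inequality for estimate (\ref{general})}

For each trajectory, start with the initial intervals and keep bisecting the bad ones. This produces a
partition of $[0,T]$ into good intervals. Each of them is either initial or has a bad parent $J'$. Given
a moment $t$, apply Lemma \ref{path} on the intervals of the partition that precede $t$, and on the one
that contains $t$. On the latter use (\ref{supG}) as well. Writing $G_J^+$ for the value of $G_J$ at the
right end of $J$, we obtain
$$
\Delta\le e_1+e_2+Ce_3+Ce_4,
$$
where
$$
e_1=\sum_{J\text{ initial}}G_J^+,\qquad e_2=\sum_{J:\ J'\text{ bad}}G_J^+,\qquad
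e_3=\sum_J(Q_J+S_J),\qquad e_4=\Big(\sum_JS_J\Big)^{1/2}.
$$

\subsubsection{Estimates of $e_1,\dots,e_4$}

There are $T/L_0$ initial intervals. By (\ref{GJ}) and (\ref{L0}),
$$
\|e_1\|_1\le C\sum_{J\text{ initial}}\sqrt{E_J}\le C\sqrt{TE/L_0}\le C\delta .
$$
By the Cauchy--Schwarz inequality, (\ref{GJ}), (\ref{bad}) and (\ref{sums}),
$$
\|e_2\|_1\le C\sum_{J\text{ not initial}}\sqrt{E_J}\;|J'|\sqrt{E_{J'}}\le C\sum_J|J|E_J\le C\delta .
$$
Next, (\ref{GJ}) gives $\|Q_J\|_1\le C|J|E_J$ and
$\|S_J\|_1\le C\sqrt{E_J}\int_J\mu\,\dif t\le C|J|^{1/2}E_J$. Therefore
$$
\|e_3\|_1\le CL_0E\le C\delta,\qquad
\|e_4\|_1\le C\big(L_0^{1/2}E\big)^{1/2}\le C\delta\,(TE)^{-1/4}\le C\delta .
$$
This proves (\ref{general}), and with it Theorem \ref{thm1}.

\subsection{Proof of the lower estimates}

We return to the notation of Subsection \ref{Spulse}.

\subsubsection{Principal lemmas}

\begin{lem}[Passage through one pulse]\label{jump}
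There is a real trigonometric polynomial $P$, depending only on $\beta$, such that for
$|\nu_--\nu_*|\le\beta/4$,
$$
h_+=h_-+O(\rho),\qquad L(\nu_+-\nu_-)=-\sin h_-+\sqrt\rho\,P(h_-)+O(\rho).
$$
\end{lem}

\begin{proof}
$1^\circ$. \emph{A rough estimate.} For any fixed smooth function $B(\nu,s)$ and any time interval
within the pulse,
\begin{equation}\label{vdc}
\int Be^{ix}\,\dif t=O(\rho^{-1/2}).
\end{equation}
Indeed, the trajectory spends a time $O(\rho^{-1/2})$ in the zone $|w|\le\sqrt\rho$. Outside this zone
$$
\frac{\dif}{\dif t}\,\frac{Be^{ix}}{iw}=Be^{ix}+O\Big(\frac\rho{w^2}\Big),
$$
and $|\dif t|\le C|\dif w|/\rho$. In particular, (\ref{res}) gives $\nu=\nu_-+O(\rho)$ throughout the pulse.

$2^\circ$. \emph{Change of $h$.} Denote partial derivatives of $b$ by subscripts. From (\ref{res}),
\begin{align*}
\dot h&=\sqrt\rho\,w\re(be^{ix})+\rho^{3/2}\re(\gamma e^{ix})+O(\rho^2),\\
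\frac{\dif}{\dif t}\im(be^{ix})&=w\re(be^{ix})+\rho\im(b_se^{ix})+O(\rho^{3/2}).
\end{align*}
Subtract the second equation, multiplied by $\sqrt\rho$, from the first, and integrate using
(\ref{vdc}). Since $b$ vanishes at both ends of the pulse, we get
\begin{equation}\label{h}
h=h_-+\sqrt\rho\,\im(be^{ix})+O(\rho),
\end{equation}
and the first formula of the lemma follows.

$3^\circ$. \emph{An approximate primitive.} Let $M$ be the odd function given for $\xi>0$ by
$$
M(\xi)=e^{i\xi^2/2}\int_\xi^\infty e^{-iv^2/2}\,\dif v
=e^{-i\pi/4}\int_0^\infty\exp\Big(-e^{i\pi/4}\xi v-\frac{v^2}2\Big)\dif v .
$$
The second expression is obtained by shifting and rotating the contour. For $\xi\ne0$ we have
\begin{equation}\label{M}
i\xi M-M'=1,\qquad i\xi M'-M''=-iM,\qquad|M^{(j)}|\le C(1+|\xi|)^{-1-j}\quad(j=0,1,2).
\end{equation}
The jump of $M$ at zero is $\sqrt{2\pi}\,e^{-i\pi/4}$. The function $M'$ is even and has no jump. Put
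$$
\xi=\frac w{\sqrt\rho},\qquad Y=\big(\rho\,b\,M(\xi)-i\rho^{3/2}b_sM'(\xi)\big)e^{ix}.
$$
Here $\dot\xi=-\sqrt\rho+\dot\nu/\sqrt\rho$ and $|\xi|\le C\rho^{-1/2}$. Differentiate $Y$ for $t\ne t_r$
using (\ref{res}) and (\ref{M}). The two terms $\pm\rho^2b_sMe^{ix}$ cancel, and we find
\begin{equation}\label{Ydot}
\dot Y=\rho^{3/2}be^{ix}+\rho^2M'B_1+\rho^{5/2}MB_2+O\Big(\frac{\rho^{5/2}}{1+\xi^2}\Big),
\end{equation}
where
$$
B_1(\nu,s,x)=be^{ix}\re(be^{ix}),\qquad
B_2(\nu,s,x)=e^{ix}\big(b_\nu\re(be^{ix})+ib\re(\gamma e^{ix})\big).
$$
We integrate (\ref{Ydot}) over the pulse, using $|\dif t|=\rho^{-1/2}(1+O(\sqrt\rho))|\dif\xi|$. The
remainder contributes $O(\rho^2)$.

$4^\circ$. \emph{Cancellation of odd terms.} Put $s_0=\nu_--\nu_*$ and $x_0(\xi)=h_--\xi^2/2$. By
$1^\circ$ and (\ref{h}),
$$
\nu=\nu_-+O(\rho),\qquad s=s_0-\sqrt\rho\,\xi+O(\rho),\qquad x=x_0(\xi)+O(\sqrt\rho).
$$
Let a superscript $0$ denote evaluation at $(\nu_-,s_0,x_0(\xi))$. Such values are even functions of
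$\xi$. We have
\begin{align*}
M'B_1&=M'B_1^0-\sqrt\rho\,\xi M'\,(\partial_sB_1)^0+O\Big(\frac{\sqrt\rho}{1+\xi^2}+\rho\Big),\\
MB_2&=MB_2^0+O(\sqrt\rho).
\end{align*}
The factor $1+O(\sqrt\rho)$ in $\dif t$ can be absorbed in these remainders. The functions
$\xi M'(\partial_sB_1)^0$ and $MB_2^0$ are odd, so their integrals over $|\xi|\le\beta/(2\sqrt\rho)$
vanish. On the rest of the range of $\xi$ they are $O(\sqrt\rho)$, so their integrals there are $O(1)$.
Also $b(\nu_-,s_0)=A$ by (\ref{envelope}), and extending the integral of $M'B_1^0$ to the whole line
changes it by $O(\sqrt\rho)$. Thus
$$
\int\big(\rho^2M'B_1+\rho^{5/2}MB_2\big)\dif t=\rho^{3/2}P_1(h_-)+O(\rho^2),
$$
where
$$
P_1(h_-)=\int_{-\infty}^{\infty}M'(\xi)\,Ae^{ix_0}\re(Ae^{ix_0})\,\dif\xi .
$$
This is a trigonometric polynomial in $h_-$ whose coefficients depend only on $A$.

$5^\circ$. \emph{The jump.} The function $Y$ vanishes at both ends of the pulse, and $\xi$ decreases
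through zero at $t_r$. Hence
$$
\int\dot Y\dif t=Y(t_r-0)-Y(t_r+0)=\rho\sqrt{2\pi}\,Ae^{-i\pi/4}e^{ix(t_r)}=\frac iL\,e^{ix(t_r)} .
$$
Take real parts in (\ref{Ydot}) and compare with (\ref{res}). We obtain
$$
L(\nu_+-\nu_-)=-\sin x(t_r)-2\beta\sqrt\rho\,\re P_1(h_-)+O(\rho).
$$
By (\ref{h}), $x(t_r)=h_-+\sqrt\rho\,\im(Ae^{ih_-})+O(\rho)$. This gives the second formula, with
$P(h)=-\cos h\,\im(Ae^{ih})-2\beta\re P_1(h)$.
\end{proof}

Consider the area-preserving diffeomorphism $\Pi:(h,y)\mapsto(h',y')$ of the plane,
\begin{equation}\label{map}
y'=y-\sigma-\sin h+\sqrt\rho\,P(h),\qquad h'=h+y' .
\end{equation}

\begin{lem}[Invariant domain]\label{disc}
There is $\sigma>0$ such that, for all small $\rho$, the map $\Pi$ has an invariant domain
$\BB\subset\{|h|<1,\ |y|<1\}$ of area at least $c$, bounded by a smooth closed curve of length at most $C$.
\end{lem}

\begin{proof}
We use Moser's theorem on invariant curves \cite{Mo}, \cite[\S\S32--34]{SM}. Consider a real analytic map
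\begin{equation}\label{moser}
(\psi,z)\mapsto\big(\psi+\vartheta_0\pm\kappa z+\kappa v_1(\psi,z),\ z+\kappa v_2(\psi,z)\big),
\qquad\psi\bmod2\pi,\quad1\le z\le2,
\end{equation}
with $0<\kappa\le1$. Suppose that every closed curve $z=z(\psi)$ meets its image. The theorem states that
if $v_1$, $v_2$ are sufficiently small in a fixed complex neighbourhood of the annulus, then there is an
invariant curve $C^1$-close to a circle $z=\mathrm{const}$. The required smallness does not depend on
$\kappa$.

For $\sigma=\rho=0$, the orbits of $\Pi$ satisfy $h_{j+1}-h_j+h_{j-1}=h_j^3/6+O(h_j^5)$. The origin has
multipliers $e^{\pm i\pi/3}$, so there are no resonances of order at most 4. The formal substitution
$h_j=\varrho\cos j\vartheta+O(\varrho^3)$ gives $2\cos\vartheta=1+\varrho^2/8+O(\varrho^4)$. Thus the
first Birkhoff coefficient is not zero. In rescaled Birkhoff polar coordinates on an annulus of radius
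$\sim\sqrt\kappa$, the map has the form (\ref{moser}) with $v_{1,2}=O(\sqrt\kappa)$.

Fix a small $\kappa$. The smallness condition remains valid for all sufficiently small $\sigma$ and
$\rho$. The intersection property holds because $\Pi$ preserves area in the whole plane. We take for
$\BB$ the interior of the invariant curve.
\end{proof}

Fix this $\sigma$. A \emph{train of $N$ pulses} is the function $u$ that vanishes outside $[0,NL]$ and
equals, on $[jL,(j+1)L]$, the pulse centred at the midpoint of that interval with phase $\theta_j$, where
$$
\theta_0=0,\qquad\theta_{j+1}-\theta_j=L\nu_*+\sigma(j+1).
$$

\begin{lem}[Transport by a train of pulses]\label{train}
There is $c_1>0$ such that, for small $\rho$ and $4/\sigma\le N\le c_1/\rho$, system {\rm(\ref{driven})}
driven by a train of $N$ pulses satisfies
$$
|I(NL)-I(0)|\ge cN\rho
$$
on a set of initial data of measure at least $c$. This set lies in $\{|\nu-\nu_*|\le\beta/4\}$.
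\end{lem}

\begin{proof}
Let $h_j$ be the value $h_-$ for the $j$th pulse, and put $y_j=L(\nu(jL)-\nu_*)-\sigma j$. By (\ref{hpm}),
$h_{j+1}$ exceeds the value $h_+$ for the $j$th pulse by exactly $y_{j+1}$. So, as long as
$|\nu(jL)-\nu_*|\le\beta/4$, Lemma \ref{jump} gives
\begin{equation}\label{step}
(h_{j+1},y_{j+1})=\Pi(h_j,y_j)+O(\rho).
\end{equation}

Consider $h$ modulo $2\pi$. Then $\Pi$ preserves each of the disjoint domains $\BB_l=\BB+(0,2\pi l)$,
$l\in\Z$. Let $\mathcal U_j$ be the set of phase points at time $jL$ for which $(h_j,y_j)\in\BB_l$ with
some $|l|\le\beta L/100$. If $c_1$ and $\rho$ are small and $j\le N$, then on $\mathcal U_j$
$$
|\nu-\nu_*|\le\frac{2\pi\beta}{100}+\frac{1+\sigma N}L\le\frac\beta4 .
$$
The map $(I,\ph)\mapsto(h_j,y_j)$ is a $k$-fold covering of its image, and its Jacobian has absolute
value $k^2L|\omega'|$. Both this Jacobian and the number of admissible $l$ are of order $L$. Hence
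$\operatorname{mes}\mathcal U_0\ge c$.

The map $\Pi^{-1}$ is uniformly Lipschitz. By (\ref{step}), a point of $\BB_l$ can leave $\BB_l$ in one
step only if its distance from the boundary is $O(\rho)$. By Lemma \ref{disc}, such points occupy an area
$O(\rho)$ in each $\BB_l$, and so they form a subset of $\mathcal U_j$ of measure $O(\rho)$. The flow
preserves measure, so the total loss in $N$ steps is $O(N\rho)$. For small $c_1$ this is less than half
of $\operatorname{mes}\mathcal U_0$.

Each remaining trajectory stays in one domain $\BB_l$, so $|y_N-y_0|\le2$. Therefore
$$
\nu(NL)-\nu(0)\ge\frac{\sigma N-2}L\ge\frac{\sigma N\rho}{4\beta}. \qedhere
$$
\end{proof}

For the converse part of Theorem \ref{thm3}, apply Lemma \ref{train} with $V=\cos\ph$, $R=0$,
$\rho=c\mu^{2/3}$ and $N=\lfloor T/L\rfloor$. A point $I_*$ with $\omega\ne0$ exists because
$\omega'\ne0$. Here $N\to\infty$ as $\mu\to0$, and $N\rho$ is of order $\mu^{4/3}T$.

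\subsubsection{Proof of Theorem \ref{thm2}(a)}

In the action-angle variables for $\lambda=\lambda_*$, the Hamiltonian $H(p,q,\lambda_*+u(t))$ has the
form (\ref{driven}), with $V=\partial H/\partial\lambda$ and $R=O(u^2)=O(\rho^3)$ in $C^1$. The
assumptions of Subsection \ref{Spulse} hold. With a small constant $\eta>0$, put
\begin{equation}\label{choice}
\rho=\eta\,\eps^{2\alpha/3},\qquad N=\Big\lfloor\frac1{\eps L}\Big\rfloor .
\end{equation}
Then $N\to\infty$ and $N\rho=(1+o(1))\,\eta^2\eps^{4\alpha/3-1}/(2\beta)\le c_1$. Let $u$ be the train of
$N$ pulses, and let $\lambda(\tau)=\lambda_*+u(\tau/\eps)$. We have
\begin{equation}\label{holder}
|\lambda(\tau)-\lambda(\tau')|\le C\rho^{3/2}\min\Big(1,\frac{|\tau-\tau'|}\eps\Big),
\end{equation}
so $[\lambda]_\alpha\le C\eta^{3/2}\le1$. At $t=0$ and $t=NL$ the parameter equals $\lambda_*$, so at
these moments $I$ is the current action. Lemma \ref{train} gives
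$\EE(\eps,\lambda)\ge c\,\eps^{4\alpha/3-1}$.

\subsubsection{Proof of Theorem \ref{thm2}(b)}

We place trains on the successive intervals $2^{-j}\le\tau\le2^{1-j}$, $j\ge1$. Take
$\eps_j\le2^{-j^2}$ and put
$$
\rho_j=\eta\,(2^j\eps_j)^{1/2},\qquad L_j=\frac{2\beta}{\rho_j},\qquad
N_j=\Big\lfloor\frac{2^{-j}}{\eps_jL_j}\Big\rfloor .
$$
Then $N_j\rho_j\to\eta^2/(2\beta)$, which is less than $c_1$ for small $\eta$. Let $u_j$ be the
corresponding trains, and put
$$
\lambda(\tau)=\lambda_*+\sum_ju_j\Big(\frac{\tau-2^{-j}}{\eps_j}\Big).
$$
Choose the $\eps_j$ successively, so small that $\lambda$ takes values in $\Lambda$ and
$\sum_{l>j}\max|u_l|\le\rho_j^3$ for all $j$. As in (\ref{holder}), the seminorm $[\,\cdot\,]_\alpha$ of the
$j$th term is at most $C2^{3j/4}\eps_j^{3/4-\alpha}$. These numbers have a finite sum for every
$\alpha<3/4$.

Let $\eps=\eps_j$. Before the $j$th train begins, the perturbation is $O(\rho_j^3)$ and acts for a time
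$2^{-j}/\eps_j=O(\rho_j^{-2})$. It changes $I$ by $O(\rho_j)$. So the set given by Lemma \ref{train} is
the image of a set of initial data in $D_0\times\T$ of the same measure. For these data the action has
changed by at least $c$ at the end of the train. Thus $\EE(\eps_j,\lambda)\ge c$ for large $j$.

\subsubsection{Proof of Theorem \ref{thm2}(c)}

We may assume that $\lambda_*=0$. This time we superpose the trains. For a sequence with
$\eps_{j+1}\le\eps_j/2$, define $\rho_j$, $N_j$ by (\ref{choice}), let $u_j$ be the corresponding trains,
and put
$$
\lambda(\tau)=\sum_ju_j(\tau/\eps_j).
$$
Since $\alpha<1$, estimate (\ref{holder}) gives
$$
|\lambda(\tau)-\lambda(\tau')|\le C\sum_j\eps_j^\alpha\min\Big(1,\frac{|\tau-\tau'|}{\eps_j}\Big)
\le C|\tau-\tau'|^\alpha .
$$
Let $\lambda_j$ be the sum of the terms with indices less than $j$, and $\zeta_j$ the sum of those with
indices greater than $j$. The function $\lambda_j$ is smooth and does not depend on $\eps_j$. Since
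$\rho_j^3=\eta^3\eps_j^{2\alpha}$ and $\alpha<1$, we can choose the $\eps_j$ successively so that
$\lambda$ takes values in $\Lambda$ and
$$
\eps_j^2\max|\lambda_j''|\le\rho_j^3,\qquad\eps_j\max|\lambda_j'|\le\sqrt{\eps_j},\qquad
\max|\zeta_j|\le\rho_j^3 .
$$

For $\eps=\eps_j$ pass to the moving frame $\hat q=q-\lambda_j(\eps t)$,
$\hat p=p-\eps\lambda_j'(\eps t)$. In these variables the Hamiltonian is
$$
\frac{\hat p^2}2+U\big(\hat q-u_j(t)-\zeta_j(\eps t)\big)+\eps^2\lambda_j''(\eps t)\,\hat q .
$$
It has the form (\ref{driven}) with $V=-U'(\hat q)$ and $R=O(\rho_j^3)$ in $C^1$, uniformly in $j$ and
$\eta$. For small $\eta$, Lemma \ref{train} shows that the action of the point $(\hat p,\hat q)$ changes by
at least $c\,\eps_j^{4\alpha/3-1}$ on a set of measure at least $c$. This action coincides with the current
action of the original system at $t=0$, and differs from it by $O(\sqrt{\eps_j})$ at the end of the train.
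Since $4\alpha/3-1<1/3$, the difference is negligible. Hence
$\EE(\eps_j,\lambda)\ge c\,\eps_j^{4\alpha/3-1}$ for large $j$, and Theorem \ref{thm2} is proved.

\section{Example}\label{Sex}

Consider a particle in a moving well, $H=p^2/2+U(q-\lambda)$, and let the position of the well be the
Weierstrass function
$$
\lambda(\tau)=\sum_{j\ge1}2^{-j\alpha}\cos(2\pi2^j\tau),\qquad\frac34<\alpha<1 .
$$
This function is nowhere differentiable, and $[\lambda]_\alpha<\infty$.

For the quartic well $U=q^4/4$ we have $H_0=\mathrm{const}\cdot I^{4/3}$. Condition (\ref{twist}) holds
for $I>0$, and Theorem \ref{thm1} gives $\EE(\eps,\lambda)=O(\eps^{4\alpha/3-1})$. By Theorem
\ref{thm2}(c), the same well can be moved along a path of class $C^{3/4}$ for which adiabatic invariance
fails.

For the harmonic well $U=q^2/2$, the variable $z=q+ip$ satisfies $\dot z=-iz+i\lambda(\eps t)$. For
$\eps=2^{-j}/(2\pi)$ we find
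$$
z(1/\eps)=z(0)+\frac i\eps\int_0^1\lambda(\tau)e^{2\pi i2^j\tau}\dif\tau=z(0)+i\pi\,2^{j(1-\alpha)} .
$$
Along this sequence the final action of every trajectory tends to infinity. So the non-degeneracy
condition (\ref{twist}) cannot be omitted from Theorem \ref{thm1}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AKN} Arnold, V. I., Kozlov, V. V. and Neishtadt, A. I.: \emph{Mathematical Aspects of Classical
and Celestial Mechanics}. 3rd edition. Springer-Verlag, 2006.

\bibitem{An} Anosov, D. V.: \emph{Averaging in systems of ordinary differential equations with rapidly
oscillating solutions}. Izv. Akad. Nauk SSSR Ser. Mat., Vol. 24, 1960, pp. 721--742.

\bibitem{Ka} Kasuga, T.: \emph{On the adiabatic theorem for the Hamiltonian system of differential
equations in the classical mechanics, I--III}. Proc. Japan Acad., Vol. 37, 1961, pp. 366--382.

\bibitem{Ne} Neishtadt, A. I.: \emph{Averaging in multifrequency systems, II}. Sov. Phys. Dokl., Vol. 21,
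1976, pp. 80--82.

\bibitem{CE} Cogburn, R. and Ellison, J. A.: \emph{A stochastic theory of adiabatic invariance}. Comm.
Math. Phys., Vol. 149, 1992, pp. 97--126.

\bibitem{CDS} Colombini, F., De Giorgi, E. and Spagnolo, S.: \emph{Sur les \'equations hyperboliques avec
des coefficients qui ne d\'ependent que du temps}. Ann. Scuola Norm. Sup. Pisa (4), Vol. 6, 1979,
pp. 511--559.

\bibitem{Du} Dupree, T. H.: \emph{A perturbation theory for strong plasma turbulence}. Phys. Fluids,
Vol. 9, 1966, pp. 1773--1782.

\bibitem{GLPS} Golse, F., Lions, P.-L., Perthame, B. and Sentis, R.: \emph{Regularity of the moments of
the solution of a transport equation}. J. Funct. Anal., Vol. 76, 1988, pp. 110--125.

\bibitem{CJ} Champagnat, N. and Jabin, P.-E.: \emph{Well posedness in any dimension for Hamiltonian flows
with non $BV$ force terms}. Comm. Partial Differential Equations, Vol. 35, 2010, pp. 786--816.

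\bibitem{Ch} Chirikov, B. V.: \emph{The passage of a nonlinear oscillatory system through resonance}.
Sov. Phys. Dokl., Vol. 4, 1959, pp. 390--394.

\bibitem{Mc} McMillan, E. M.: \emph{The synchrotron: a proposed high energy particle accelerator}. Phys.
Rev., Vol. 68, 1945, pp. 143--144.

\bibitem{FGR} Fishman, S., Guarneri, I. and Rebuzzini, L.: \emph{A theory for quantum accelerator modes
in atom optics}. J. Stat. Phys., Vol. 110, 2003, pp. 911--943.

\bibitem{NS} Neishtadt, A. and Su, T.: \emph{On asymptotic description of passage through a resonance in
quasi-linear Hamiltonian systems}. arXiv:1209.3397, 2012.

\bibitem{Mo} Moser, J.: \emph{On invariant curves of area-preserving mappings of an annulus}. Nachr.
Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1962, pp. 1--20.

\bibitem{SM} Siegel, C. L. and Moser, J. K.: \emph{Lectures on Celestial Mechanics}. Springer-Verlag, 1971.

\end{thebibliography}
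\end{document}
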